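\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}

\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\triangleright}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\bibi}[1]{{}^{#1}_{#1}\mathcal{M}^{#1}_{#1}}
\newcommand{\cross}[1]{{}^{#1}_{#1}\dot{\mathcal{M}}}

\begin{document}

\begin{center}
{\LARGE COCYCLE TWISTS OF QUANTUM DIFFERENTIALS\\[4pt] FROM FREE BIALGEBRAS}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract}
We give a short proof of the theorem of Majid and Oeckl that a Hopf algebra and
its cocycle twist have the same bicovariant bimodules, crossed modules and
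bicovariant differential calculi. Twisting is an invertible operation on graded
bialgebras, so it takes free ones to free ones. The tensor product of
bicovariant bimodules can be read from the product of a free bialgebra, and
their braiding from its coproduct. Both are therefore preserved. The cocycle
identity is needed only to know that the twist of a bialgebra is a bialgebra,
and one argument covers twists of the product and of the coproduct.
\end{quote}

\section{Introduction}

A 2-cocycle $\chi$ on a Hopf algebra $H$ deforms its product to give a Hopf
algebra $H^\chi$. Majid and Oeckl \cite{MO} proved that there are explicit
isomorphisms of braided categories
\[ \bibi{H}\cong\bibi{H^\chi},\qquad \cross{H}\cong\cross{H^\chi} \]
of bicovariant bimodules and of crossed modules, and that the first of these puts
the bicovariant calculi and exterior algebras of $H$ and $H^\chi$ in bijection.
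They also obtained the two isomorphisms for a twist of the coproduct.

Their proof constructs the twisted bimodule inside a twisted tensor algebra. It
then writes down a map $c$ comparing tensor products and computes, once for each
kind of twist, that $c$ respects actions, coactions and braidings. The later
treatments that we know mostly start from a monoidal equivalence of comodule
categories. One can lift this equivalence to bimodules and their relative tensor
products \cite{ABPS}, which gives the monoidal statement and the first order
calculi \cite[Prop.~3.20]{BGRS}. The braiding then needs its own check, which can
be made on invariant elements \cite{BM}. For crossed modules one can instead
compute directly \cite{CZ}, or pass through the monoidal centre (see \cite{SS}
for the coproduct twist) or through cogroupoids \cite{Bi1,TdC}. The last two
methods apply to more general equivalences than ours.

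In this paper we reverse the order of the argument in \cite{MO}. There it is a
corollary of the theorem that the twist of a tensor bialgebra is again a tensor
bialgebra. We observe that this follows at once from a universal property, and
that the theorem is contained in it. The map $c$ is a homogeneous component of
the resulting bialgebra isomorphism. So it comes already well defined,
invertible, and compatible with actions and coactions, and its coherence is the
associativity of a product. It respects the braiding because the braiding is
determined by the coproduct. Compared with the categorical proofs, there is no
auxiliary monoidal equivalence to construct and lift, no twisted braiding to
evaluate, and no second argument for the coproduct twist.

This occupies Section~2.1. In Section~2.2 we read off the formulae for crossed
modules by applying the counit to $V\tens H$. This avoids the twisted antipode and
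the identities for it used in \cite{MO}. It also derives the coproduct version
from the bimodule theorem, where \cite{MO} used dualisation or a direct
verification. Section~3 adds the differential. Altogether we recover
Theorems~2.3, 2.5, 2.7, 2.8, Propositions~3.2, 3.5 and Corollaries~3.3, 3.4 of
\cite{MO}, with the same hypotheses and formulae. We do not revisit the
applications given there.

The ingredients are classical, and we claim only their use for this theorem. The
tensor bialgebra is due to Nichols \cite{Ni}, and the idea of twisting it is in
\cite{MO}. Lemma~\ref{braid} is a two-object form of the familiar fact that the
quadratic part of its coproduct is $\id+\Psi$; compare the identification of
tensor and cotensor products in \cite{Sc1}, and also \cite{Sh}. The argument for
the Leibniz rule in Theorem~\ref{calc} is the usual one. We also use Takeuchi's
geometric series for an antipode \cite{Ta} and the free crossed modules of
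Bichon \cite{Bi2}.

\subsection*{Preliminaries}

We work over any field $k$. Let $H$ be a Hopf algebra with product $\mu$ and
invertible antipode $S$. We write $\Delta h=h_1\tens h_2$, and
$\beta_L(x)=x_{-1}\tens x_0$, $\beta_R(x)=x_0\tens x_1$ for coactions.
Convolution is denoted by $*$.

A cocycle {\em on} $H$ is a convolution invertible map $\chi:H\tens H\to k$ with
$\chi(1,\ )=\chi(\ ,1)=\eps$ and
\begin{equation}\label{cochi}
 \chi_{12}*\chi(\mu\tens\id)=\chi_{23}*\chi(\id\tens\mu).
\end{equation}
The Hopf algebra $H^\chi$ is the coalgebra $H$ with product $\chi*\mu*\chi^{-1}$.
A cocycle {\em in} $H$ is an invertible element $F=F^1\tens F^2\in H\tens H$ with
$(\eps\tens\id)F=(\id\tens\eps)F=1$ and
\begin{equation}\label{coF}
 F_{12}(\Delta\tens\id)F=F_{23}(\id\tens\Delta)F.
\end{equation}
We write $F^{-1}=\bar F^1\tens\bar F^2$. The Hopf algebra $H_F$ is the algebra $H$
with coproduct $F\Delta(\ )F^{-1}$. In both cases the inverse of the cocycle is a
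cocycle for the new Hopf algebra, and undoes the twist \cite{Dr,Do,Ma}.

The category $\bibi{H}$ of bicovariant bimodules consists of the $H$-bimodules with
commuting left and right coactions that are bimodule maps. Its tensor product is
$\tens_H$. The category $\cross{H}$ of crossed modules consists of the left modules
with a left coaction obeying
\begin{equation}\label{yd}
 \beta_L(h\la v)=h_1v_{-1}Sh_3\tens h_2\la v_0 .
\end{equation}
Its braiding is $v\tens w\mapsto v_{-1}\la w\tens v_0$.

As in \cite{MO}, we take for granted the structure theorem for bicovariant
bimodules \cite{Wo,Sc1}, which does not involve twisting. Let $M\in\bibi{H}$ and
let $V=\{v\in M\,|\,\beta_Rv=v\tens1\}$ be its right-invariant part. Multiplication
$V\tens H\to M$ is bijective. Similarly, the left-invariant elements generate $M$
as a left module. The space $V$ is a crossed module under $\beta_L$ and the action
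determined by
\begin{equation}\label{comm}
 hv=(h_1\la v)h_2 .
\end{equation}
The functor $M\mapsto V$ is a braided equivalence $\bibi{H}\to\cross{H}$, with
monoidal structure $v\tens w\mapsto v\tens_Hw$ and quasi-inverse
$V\mapsto V\tens H$. Here the braiding $\Psi:M\tens_HN\to N\tens_HM$ is the unique
bimodule map such that
\begin{equation}\label{psi}
 \Psi(\omega\tens_H\eta)=\eta\tens_H\omega
 \qquad\text{for $\omega$ left-invariant and $\eta$ right-invariant.}
\end{equation}
We define $p:M\to V$ by $p(vh)=v\,\eps(h)$. Its kernel is $M\ker\eps$, and
\begin{equation}\label{p}
 p(hmg)=h\la p(m)\,\eps(g),\qquad m=p(m_0)m_1 .
\end{equation}

\section{Free bialgebras and the twisting functors}

\subsection{Tensor bialgebras and bicovariant bimodules}

A {\em graded bialgebra over $H$} will mean a graded bialgebra
$B=\bigoplus_{n\ge0}B_n$ with $B_0=H$. Morphisms are the graded bialgebra maps
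equal to the identity on $H$. Each $B_n$ is a bicovariant bimodule. Its actions
are given by the product, and its coactions are the components of $\Delta$ in
$H\tens B_n$ and $B_n\tens H$. The first two lemmas also hold, with the same proofs,
when $B\tens B$ is multiplied by the super sign rule. That case is needed only in
Section~3.

The first lemma is just the construction of $H^\chi$ and $H_F$, applied to $B$.

\begin{lemma}\label{twist}
Let $B^\chi$ be the coalgebra $B$ with the product
\begin{equation}\label{bullet}
 x\bullet y=\chi(x_{-1},y_{-1})\,x_0y_0\,\chi^{-1}(x_1,y_1),
\end{equation}
and let $B_F$ be the algebra $B$ with the coproduct $\Delta_F=F\Delta(\ )F^{-1}$.
Then $B\mapsto B^\chi$ and $B\mapsto B_F$ are isomorphisms from the category of
graded bialgebras over $H$ to those over $H^\chi$ and $H_F$. They leave morphisms
unchanged.
\end{lemma}

\begin{proof}
Pull $\chi$ back along the bialgebra projection $B\to H$, and regard $F$ as an
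element of $B\tens B$. Then (\ref{cochi}) and (\ref{coF}) hold for $B$, and
(\ref{bullet}) is $\mu^\chi=\chi*\mu*\chi^{-1}$. Since $\mu$ is a coalgebra map,
$\mu^\chi(\mu^\chi\tens\id)$ and $\mu^\chi(\id\tens\mu^\chi)$ are the conjugates of
the triple product of $B$ by the two sides of (\ref{cochi}). Hence they agree. In
$\Delta x\bullet\Delta y$ the two inner factors $\chi^{-1},\chi$ cancel, leaving
$\Delta(x\bullet y)$. Likewise, the two iterates of $\Delta_F$ are the conjugates of
$(\Delta\tens\id)\Delta$ by the two sides of (\ref{coF}), and $\Delta_F$ is
multiplicative as a conjugate of $\Delta$. The unit and counit axioms follow from
the normalisations. The cocycles live in degree zero, so they introduce no signs.
Every morphism respects the formulae for $\bullet$ and $\Delta_F$, and the inverse
cocycles give the inverse functors.
\end{proof}

We shall not use the cocycle identities again. The next two lemmas do not involve
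twisting.

\begin{lemma}[cf.\ \cite{Ni}]\label{free}
For $E\in\bibi{H}$, the tensor algebra $T(E)=\bigoplus_nE^{\tens_Hn}$ is a graded
bialgebra over $H$ with $\Delta=\beta_L+\beta_R$ on $E$. It is free on $E$: for any
graded bialgebra $B$ over $H$, each morphism $E\to B_1$ in $\bibi{H}$ extends
uniquely to a morphism $T(E)\to B$.
\end{lemma}

\begin{proof}
An algebra map out of $T(E)$ amounts to an algebra map on $H$ together with a
bimodule map on $E$. This defines $\Delta$, the counit (zero on $E$) and the
extension $T(E)\to B$. The remaining assertions are equalities of algebra maps, so
it suffices to have them on $H$ and $E$. On $E$ they say that $E$ is a bicomodule
and that $E\to B_1$ is a bicomodule map.
\end{proof}

Since $\Delta$ is multiplicative, $T(E)_n$ is the $n$th tensor power of $E$ in
$\bibi{H}$. If $E=M\oplus N\oplus\cdots$, then $T(E)$ is a direct sum of
bicovariant bimodules indexed by words in $M,N,\dots$, such as $MN=M\tens_HN$. Let
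$\delta:T(E)\to N\tens M$ be the component of the coproduct with values in
$N\tens M$.

\begin{lemma}\label{braid}
Let $x\in MN$ and $y\in NM$. Then $y=\Psi x$ if and only if $\delta(x-y)=0$.
\end{lemma}

\begin{proof}
The map $\delta$ is a bimodule map, with $H$ acting on $N\tens M$ through
$\Delta$. For $m\in M$ and $n\in N$ we have
\[ \delta(mn)=\beta_L(m)\beta_R(n),\qquad \delta(nm)=\beta_R(n)\beta_L(m). \]
For $\omega,\eta$ as in (\ref{psi}) this gives
$\delta(\omega\eta)=\eta\tens\omega=\delta(\eta\omega)$. The elements $\omega\eta$
generate the bimodule $MN$, so $\delta\Psi=\delta$ on $MN$. Next,
$(p\tens\id)\delta(\eta m)=p(\eta m_{-1})\tens m_0=\eta\tens m$, and the elements
$\eta m$ span $NM$. Hence $\mu(p\tens\id)$ is a left inverse of $\delta$ on $NM$,
and $\delta$ is injective there.
\end{proof}

We can now treat both twists at once.

\begin{theorem}\label{bimod}
There are isomorphisms of braided categories, equal to the identity on underlying
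spaces and maps, as follows.

(a) $\bibi{H}\to\bibi{H^\chi}$, $M\mapsto M^\chi$. The coactions are kept, the
actions become $h\bullet m$ and $m\bullet h$ as in (\ref{bullet}), and the monoidal
structure is
\[ c(m\tens_{H^\chi}n)=\chi(m_{-1},n_{-1})\,m_0\tens_Hn_0\,\chi^{-1}(m_1,n_1). \]

(b) $\bibi{H}\to\bibi{H_F}$, $M\mapsto M_F$. The actions are kept, the coactions
become $F\beta_L(\ )F^{-1}$ and $F\beta_R(\ )F^{-1}$, and the monoidal structure is
$c(m\tens_{H_F}n)=m\tens_Hn$.
\end{theorem}

\begin{proof}
Let a prime denote either twist. The stated actions and coactions are defined so
that
\begin{equation}\label{deg}
 (B')_n=(B_n)'
\end{equation}
for every graded bialgebra $B$ over $H$. In particular $E'=(T(E)')_1$ is a
bicovariant bimodule over $H'$. A morphism in $\bibi{H}$ extends to the tensor
bialgebras, so it remains a morphism after twisting. The inverse cocycle gives the
inverse functor.

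Thus twisting is an isomorphism of categories both for graded bialgebras and for
bicovariant bimodules, and it commutes with $B\mapsto B_1$. It therefore preserves
the universal property in Lemma~\ref{free}, so that $T(E)'$ is free on $E'$. But
$T(E')$ is also free on $E'$. Hence the identity of $E'$ extends to an isomorphism
of graded bialgebras over $H'$,
\begin{equation}\label{C}
 C:T(E')\longrightarrow T(E)' .
\end{equation}

Take $E=M\oplus N\oplus L$. The map $C$ multiplies out a tensor using the product of
$T(E)'$, so it respects the decomposition into words. By (\ref{deg}) it restricts
to an isomorphism $M'\tens_{H'}N'\to(M\tens_HN)'$ in $\bibi{H'}$, and this is the
stated map $c$. Naturality and the unit conditions are visible in its formula. The
maps $c(c\tens\id)$ and $c(\id\tens c)$ send $m\tens n\tens l$ to the two
bracketings of a triple product in $T(E)'$, so they are equal. Thus the functor is
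monoidal.

Finally, let $x\in M'N'$ and let $y\in N'M'$ be its image under the braiding over
$H'$. By Lemma~\ref{braid} for $H'$, the coproduct of $x-y$ has no component in
$N'\tens M'$. Since $C$ is a coalgebra map respecting words, the same is true of
$Cx-Cy$ in $T(E)'$. But this component of the coproduct of $T(E)'$ is $\delta$ in
case (a) and $F\delta(\ )F^{-1}$ in case (b). So $\delta(Cx-Cy)=0$, and
Lemma~\ref{braid} for $H$ gives $cy=\Psi cx$. Thus the functor is braided.
\end{proof}

\subsection{The formulae for crossed modules}

Theorem~\ref{bimod} and the structure theorem already give braided equivalences
between the categories of crossed modules. One forms $M=V\tens H$, twists it, and
takes the right-invariant part. It remains to write these functors down.

\begin{theorem}\label{crosschi}
There is an isomorphism of braided categories $\cross{H}\to\cross{H^\chi}$,
$V\mapsto V^\chi$, which keeps spaces, maps and coactions. The new action and the
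monoidal structure are
\begin{gather*}
 h\la^\chi v=\chi(h_1,v_{-1})\,(h_2\la v_0)_0\,
   \chi^{-1}\big((h_2\la v_0)_{-1},h_3\big),\\
 c(v\tens w)=\chi(v_{-1},w_{-1})\,v_0\tens w_0 .
\end{gather*}
\end{theorem}

\begin{proof}
The bimodule $M^\chi$ has the coactions of $M$, so its right-invariant part is the
same comodule $V$. Let $p^\chi:M^\chi\to V$ be its projection. For $v\in V$,
formula (\ref{bullet}) and its inverse reduce to
\[ h\bullet v=\chi(h_1,v_{-1})\,h_2v_0,\qquad
   vh=\chi^{-1}(v_{-1},h_1)\,v_0\bullet h_2 . \]
The second of these gives
\begin{equation}\label{pchi}
 p^\chi(vh)=\chi^{-1}(v_{-1},h)\,v_0 .
\end{equation}
The first, together with (\ref{p}) and (\ref{comm}), gives
\[ h\la^\chi v=p^\chi(h\bullet v)
  =\chi(h_1,v_{-1})\,p^\chi\big((h_2\la v_0)h_3\big). \]
By (\ref{pchi}) this is the stated action. The formula for $c$ is that of
Theorem~\ref{bimod}(a) on right-invariant elements. Twisting back by $\chi^{-1}$
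returns $M$ and hence $V$ itself, so the equivalence is an isomorphism.
\end{proof}

A twist of the coproduct moves the subspace $V\subseteq M$. It does not move the
quotient $M/M\ker\eps$, so we use this instead.

\begin{theorem}\label{crossF}
There is an isomorphism of braided categories $\cross{H}\to\cross{H_F}$ which keeps
spaces, maps and actions. The new coaction and the monoidal structure are
\begin{gather*}
 \beta_F(v)=F^1(\bar F^1\la v)_{-1}\bar F^2\tens F^2\la(\bar F^1\la v)_0,\\
 c(v\tens w)=\bar F^1\la v\tens\bar F^2\la w .
\end{gather*}
\end{theorem}

\begin{proof}
By (\ref{p}), the right-invariant parts of $M$ and of $M_F$ both map isomorphically
onto the left module $M/M\ker\eps$. So $p$ identifies the right-invariant part of
$M_F$ with $V$ as a module. Let $\tilde v$ correspond to $v\in V$. Apply $p\tens\id$
to $F\beta_R(\tilde v)F^{-1}=\tilde v\tens1$. By (\ref{p}) the factor $F^{-1}$ drops
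out, and we get $F^1\la p(\tilde v_0)\tens F^2\tilde v_1=v\tens1$. Therefore
\[ \tilde v=p(\tilde v_0)\tilde v_1=(\bar F^1\la v)\bar F^2 . \]
The new coaction is $(\id\tens p)\big(F\beta_L(\tilde v)F^{-1}\big)$ and the monoidal
structure is $p(\tilde v\tens_H\tilde w)$. Substituting for $\tilde v$ and using
(\ref{p}) gives the stated formulae. Twisting back returns $M$ and keeps the
identification with $M/M\ker\eps$, so the equivalence is an isomorphism.
\end{proof}

\section{First order calculi and their exterior algebras}

A {\em first order bicovariant calculus} is an object $\Omega^1\in\bibi{H}$ with a
bicomodule map $\extd:H\to\Omega^1$ obeying the Leibniz rule and
$\Omega^1=H\,\extd H$. An {\em exterior algebra} for it is a graded super-Hopf
algebra $\Omega$ over $H$, with degree one part $\Omega^1$ and generated by $H$ and
$\Omega^1$, on which $\extd$ extends to a graded derivation of square zero commuting
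with $\Delta$ and $S$. Here $\extd$ acts on $\Omega\tens\Omega$ by the graded
Leibniz rule. By Lemma~\ref{free}, $\Omega$ is a quotient of the super version of
$T(\Omega^1)$, as in the definition of \cite{MO}. The components of
$\Delta\extd=\extd\Delta$ in $H\tens\Omega$ and $\Omega\tens H$ show that $\extd$ is
a bicomodule map in every degree.

The conditions involving the antipode are redundant, so we shall not have to twist
it.

\begin{lemma}\label{antip}
Every graded super-bialgebra $B$ over a Hopf algebra has an antipode. It commutes
with any graded derivation $\extd$ of degree one that commutes with $\Delta$.
\end{lemma}

\begin{proof}
Following \cite{Ta}, extend the antipode of $B_0$ by zero to a map $s$ on $B$. The
maps $1\eps-s*\id$ and $1\eps-\id*s$ vanish on $B_0$, so their $(n+1)$st convolution
powers vanish on $B_n$. Geometric series then invert $s*\id$ and $\id*s$. Hence
$\id$ has a convolution inverse $S$, of degree zero. Both $\extd(S*\id)$ and
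$(S*\id)\extd$ vanish. On expanding their difference, the terms with $\extd$ in the
second factor cancel, leaving $(\extd S-S\extd)*\id=0$. Now convolve with $S$.
\end{proof}

\begin{theorem}\label{calc}
Replacing products by (\ref{bullet}) and keeping $\extd$ gives a bijection between
the first order bicovariant calculi on $H$ and on $H^\chi$, and between their
exterior algebras. Morphisms are unchanged.
\end{theorem}

\begin{proof}
Theorem~\ref{bimod} and Lemma~\ref{twist} provide the bimodule $\Omega^{1\chi}$ and
the super-bialgebra $\Omega^\chi$. The axioms that do not mention the product are
unaffected, and Lemma~\ref{antip} deals with the antipode. This leaves the Leibniz
rule and the spanning conditions. For bicomodules $X,Y$, define an operator on
$X\tens Y$ by
\[ J(x\tens y)=\chi(x_{-1},y_{-1})\,x_0\tens y_0\,\chi^{-1}(x_1,y_1), \]
so that the new product is $\mu J$. This operator commutes with tensor products of
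bicomodule maps, in particular with $\extd\tens\id$ and $\id\tens\extd$. Composing
the Leibniz rule $\extd\mu=\mu(\extd\tens\id\pm\id\tens\extd)$ with $J$ therefore
gives the Leibniz rule for $\mu J$. Also $J$ is invertible, the inverse being
obtained by exchanging $\chi$ and $\chi^{-1}$. So
$H\bullet\extd H=H\,\extd H=\Omega^1$ and
$\Omega^n\bullet\Omega^1=\Omega^n\Omega^1=\Omega^{n+1}$. The inverse correspondence
is twisting by $\chi^{-1}$.
\end{proof}

Each first order calculus has two standard exterior algebras
\cite{Wo,Br,Sc2}. The maximal prolongation $\widetilde\Omega$ is the universal
differential graded algebra extending $(H,\Omega^1,\extd)$. The Woronowicz algebra
$\widehat\Omega$ is the quotient of $T(\Omega^1)$ by the kernels of the
antisymmetrisers $A_n=\sum_{\sigma\in S_n}\mathrm{sgn}(\sigma)\Psi_\sigma$, where
$\Psi_\sigma$ is the product of braidings along a reduced word for $\sigma$.

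\begin{corol}
The map $C$ of (\ref{C}) identifies the maximal prolongation of $\Omega^{1\chi}$
with $\widetilde\Omega^\chi$, and the Woronowicz algebra of $\Omega^{1\chi}$ with
$\widehat\Omega^\chi$.
\end{corol}

\begin{proof}
The canonical map from $\widetilde\Omega$ to any exterior algebra for $\Omega^1$
respects coproducts, since it does so on generators. So $\widetilde\Omega$ is the
initial exterior algebra for $\Omega^1$. By Theorem~\ref{calc},
$\widetilde\Omega^\chi$ is the initial one for $\Omega^{1\chi}$. The resulting
isomorphism is an algebra map equal to the identity in degrees $0$ and $1$, so it is
induced by $C$. For the second claim, $C$ in degree $n$ is an iterate of $c$. By
Theorem~\ref{bimod} it intertwines the braidings of adjacent factors, hence the
$A_n$, and so it identifies their kernels.
\end{proof}

We finish with the form of the correspondence used in classification. Let $H_{\Ad}$
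be the crossed module $H$ with action by left multiplication and coaction
$h\mapsto h_1Sh_3\tens h_2$. For a calculus with right-invariant part $V$, put
$\pi=p\,\extd:H\to V$. By (\ref{p}),
\begin{equation}\label{pi}
 \extd h=\pi(h_1)h_2,\qquad\text{whence}\qquad
 \pi(h)=(\extd h_1)Sh_2,\quad \beta_L\pi(h)=h_1Sh_3\tens\pi(h_2).
\end{equation}
The restriction of $\pi$ to $\ker\eps\subseteq H_{\Ad}$ is the surjection of crossed
modules that classifies the calculus \cite{Wo}. The universal calculus has
$V=\ker\eps$ and $\pi(h)=h-\eps(h)1$.

\begin{propos}
The maps
\[ \gamma(h)=\chi^{-1}(h_1Sh_3,h_4)\,h_2,\qquad
   \alpha(h)=\chi^{-1}(h_1,Sh_5)\,\chi(h_3,Sh_4)\,h_2 \]
are mutually inverse and preserve $\eps$, and
$\gamma:(H^\chi)_{\Ad}\to(H_{\Ad})^\chi$ is an isomorphism of crossed modules. If
$\pi$ classifies $\Omega^1$, then $\pi^\chi=\pi\gamma$ classifies $\Omega^{1\chi}$.
\end{propos}

\begin{proof}
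By (\ref{yd}), for each invariant vector $e$ of a crossed module, $h\mapsto h\la e$
is the unique morphism from $H_{\Ad}$ sending $1$ to $e$. Thus $H_{\Ad}$ is free on
one invariant vector, cf.\ \cite{Bi2}. The isomorphism of
Theorem~\ref{crosschi} keeps coactions, so $(H_{\Ad})^\chi$ is also free on the
vector $1$. Hence $h\mapsto h\la^\chi1=\gamma(h)$ is an isomorphism of crossed
modules.

Applying $p^\chi$ to the first equation of (\ref{pi}), and using (\ref{pchi}), gives
\[ \pi^\chi(h)=\chi^{-1}(h_1Sh_3,h_4)\,\pi(h_2)=\pi\gamma(h). \]
The second equation of (\ref{pi}), written in the new product, is
\[ \pi(h)=\chi^{-1}(h_1,Sh_6)\,(\extd h_2)\bullet Sh_5\;\chi(h_3,Sh_4). \]
Applying $p^\chi$ to it gives $\pi=\pi^\chi\alpha=\pi\gamma\alpha$. Finally,
$\eps\gamma=\eps$ by the antipode axiom and $\eps\alpha=\eps$ because $\chi^{-1}$ is
inverse to $\chi$. Taking the universal calculus, we conclude that
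$\gamma\alpha=\id$.
\end{proof}

\end{document}
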